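\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PQ}{PQ}
\DeclareMathOperator{\MMS}{MMS}
\DeclareMathOperator{\RMMS}{RMMS}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Proportional quantile shares]{Proportional Quantile Shares are Universally Feasible and Undominated}
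\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Babichenko, Feldman, Holzman, and Narayan asked for a natural share that can be
guaranteed to all agents under arbitrary monotone valuations of indivisible
goods. The known answers, Feige's residual maximin share and the thinned quantile
share of Jain, Mizgerd, and Ravichandran, assume equal entitlements. The first is
NP-hard to compute, and the second loses a large constant factor even on
identical goods.

We give an answer that cannot be improved. Choose a size uniformly at random, and
then a uniformly random bundle of that size. The \emph{proportional quantile
share} of an agent with entitlement $b$ is the $b$-quantile of the value of this
bundle. We prove that this share is feasible for all monotone valuations and all
entitlements, and that, apart from ties, no feasible share dominates it. It is
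also nearly the largest share of its kind: every feasible share for $n$ agents
that is defined through the distribution of random bundles is at most the
proportional quantile share at entitlement $2/(n-1)$. After an arbitrarily small
reduction of the entitlements, a fair allocation can be found with polynomially
many comparisons.

The proof uses a moving knife on a random order of the goods and no form of the
Erd\H{o}s matching conjecture. It also applies to chores, up to one chore per
agent, and shows that Hamming balls maximize every size-weighted sum over
cross-dependent families.
\end{abstract}

\maketitle

\section{Introduction}

An agent who is owed a fraction $b$ of a divisible estate can insist on a
fraction $b$ of its value. Share-based fairness asks what she can insist on when
the goods are indivisible and may be complements or substitutes. The answer
should depend only on her own preferences and entitlement, and it should be
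possible to honor all such claims at once. In this paper we give an explicit
answer and show that it is optimal.

The goods form the set $[m]=\{1,\dots,m\}$. A \emph{valuation} is a function
$v:2^{[m]}\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$ and $v(A)\le v(B)$ for
$A\subseteq B$. Thus all valuations in this paper are monotone, and nothing more
is assumed about them. There are $n$ agents, and agent $i$ has a valuation $v_i$
and an \emph{entitlement} $b_i>0$, where $b_1+\dots+b_n=1$. An \emph{allocation}
is a partition $(S_1,\dots,S_n)$ of $[m]$ into possibly empty bundles.

\begin{definition}
A \emph{share} $\tau$ assigns a number $\tau(v,b)\ge0$ to each valuation $v$ and
each $b\in(0,1]$. It is \emph{feasible} for an instance if some allocation has
$v_i(S_i)\ge\tau(v_i,b_i)$ for all $i$. It is \emph{universally feasible} if it
is feasible for every instance, with any number of agents and any entitlements.
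\end{definition}

The classical candidates are the proportional share $b\,v([m])$ \cite{Ste} and,
for $b=1/n$, the maximin share $\MMS$ \cite{Bud}. Both fail already for additive
valuations (see \cite{KPW} for $\MMS$), and for general valuations no positive
fraction of either is feasible \cite{BFHN}. Babaioff and Feige \cite{BF} set out
what one should ask of a replacement. It should be feasible and efficiently
computable. It should be \emph{self-maximizing}, so that misreporting cannot
raise the worst true value of an acceptable bundle. Ideally it should also be
\emph{undominated}, so that no feasible share promises more. Unequal entitlements
are studied in \cite{BEF,BF2}, mainly for additive valuations.

\medskip

Babichenko, Feldman, Holzman, and Narayan \cite{BFHN} asked whether any natural
share is feasible for all monotone valuations, and proposed comparing an agent's
bundle with a random one. Write $X_p$ for the bundle containing each good
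independently with probability $p$. By the $q$-quantile of a finitely supported
random variable $Y$ we mean the least $t$ with $\PP[Y\le t]\ge q$. Let
\[
\tau^{(c)}_q(v,b):=\text{the $q$-quantile of }v(X_{cb}).
\]
The quantile share of \cite{BFHN} is the case $c=1$, $b=1/n$. Its feasibility for
a constant $q$ was shown there assuming the rainbow Erd\H{o}s matching
conjecture. Jain, Mizgerd, and Ravichandran \cite{JMR} introduced the thinning
parameter $c$ and proved, without any conjecture, that $\tau^{(c)}_{e^{-c}}$ is
feasible for equal entitlements when $c=1/250$, or $c=1/10$ for large $n$. The
other known answer is Feige's residual maximin share $\RMMS$ \cite{Fei}.

Each of these has a cost. On many identical goods the thinned share promises only
a $c$-fraction of the proportional share, and its feasibility comes from
existence theorems for rainbow matchings. The residual maximin share is NP-hard
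to compute, and it can vanish in the presence of the mildest complementarity
\cite{JMR}. Both were established for equal entitlements only.

\subsection{Our results}

A quantile share puts the entitlement into the random bundle and keeps the
quantile level constant. We exchange these roles: all agents use the same random
bundle, and the entitlement is the level.

\begin{definition}
Let $Z\subseteq[m]$ be obtained by choosing $k\in\{0,1,\dots,m\}$ uniformly and
then choosing a uniformly random $k$-subset of $[m]$. The \emph{proportional
quantile share} is
\[
\PQ(v,b):=\min\bigl\{t\in v(2^{[m]}):\PP[v(Z)\le t]\ge b\bigr\}.
\]
\end{definition}

In words, an agent who is owed a fraction $b$ of the estate asks for a bundle
that is at least as good as a fraction $b$ of all bundles, with every size given
the same weight. Our main theorem says that these requests are always compatible.

\begin{theorem}\label{thm:main}
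The proportional quantile share is universally feasible.
\end{theorem}

The share is ordinal and self-maximizing, and it suffers no loss from thinning.
For $b=1/n$ it equals $\MMS$ on identical goods and on unit-demand valuations.
For additive valuations it is at least the proportional share minus the value of
one good. These facts are proved in Section~\ref{sec:examples}.

The next theorem shows that any gain over $\PQ$ must be paid for in full
somewhere else.

\begin{theorem}\label{thm:undominated}
Let $\tau$ be a share that is feasible for all instances with two agents. Suppose
that $\tau(v,b)>\PQ(v,b')$ for some valuation $v$ and some $0<b<b'\le1$. Then
there is a $0/1$-valuation $u$ with
\[
\tau(u,1-b)=0\qquad\text{and}\qquad\PQ(u,1-b)=1.
\]
Consequently, if a universally feasible share satisfies $\tau\ge\PQ$ everywhere,
then for every $v$ we have $\tau(v,b)=\PQ(v,b)$ for all but finitely many $b$.
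\end{theorem}

The possible exceptions are the ties, that is, the jumps of the step function
$b\mapsto\PQ(v,b)$. This is the sense in which we call $\PQ$ undominated.

Being undominated does not rule out shares that are much larger on some
valuations and smaller on others. Among shares based on random bundles, we show
that there are essentially none. Call $\tau$ \emph{distributional} if
$\tau(v,b)=\tau(v',b)$ whenever, for each $k$, the value of a uniformly random
$k$-set has the same distribution under $v$ and $v'$. This class contains all
quantile shares, thinned or not, and any other statistic of the value of a
random bundle that treats the goods symmetrically.

\begin{theorem}\label{thm:dominant}
Let $n\ge3$, and let $\tau$ be a distributional share that is feasible for $n$
agents with equal entitlements and identical valuations. Then, for every $v$,
\[
\tau(v,1/n)\le\PQ\Bigl(v,\frac2{n-1}\Bigr).
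\]
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:dominant} thus determine, for every
valuation, the most that random benchmarks can guarantee, up to a factor of about
two in the entitlement. The guarantee is also algorithmic.

\begin{theorem}\label{thm:algorithm}
Let $\eps,\delta\in(0,1/2)$. There is a randomized algorithm that, with
probability at least $1-\delta$, outputs an allocation with
$v_i(S_i)\ge\PQ(v_i,(1-\eps)b_i)$ for all $i$. It makes
\[
O\Bigl(\frac{\log(n/\delta)}{\eps^{2}}\sum_{i=1}^n\frac1{b_i}
+\frac{n\log(m+1)\log(1/\delta)}{\eps}\Bigr)
\]
value queries, and it uses the answers only to compare bundles for the same agent.
\end{theorem}

Thinned quantile shares lie below $\PQ$ in a wide range of parameters, which
extends them to arbitrary entitlements.

\begin{corollary}\label{cor:thinned}
Let $c,q\in(0,1)$ satisfy
\[
c\Bigl(1+\frac{q}{\log(1/q)}\Bigr)\le1.
\]
Then $\tau_q^{(c)}\le\PQ$, so $\tau^{(c)}_q$ is universally feasible. This holds
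for $(c,q)=(0.58,1/2)$, for $(c,q)=(0.73,1/e)$, and for $q=e^{-c-c^3}$ whenever
$c\le1/2$.
\end{corollary}

\begin{remark}
No level above $e^{-c}$ is universally feasible \cite{JMR}.
Corollary~\ref{cor:thinned} approaches this level but does not attain it. In
particular, we do not settle whether the unthinned $(1/e)$-quantile share is
universally feasible, nor the rainbow Erd\H{o}s matching conjecture. Our results
instead give a different quantile share, for which the optimal level can be
proved for every $n$.
\end{remark}

For chores, no constant quantile share is feasible \cite{BFHN}. The same
benchmark $Z$ nevertheless gives a guarantee up to one chore. Here the $v_i$ are
costs, so that smaller values are better.

\begin{theorem}\label{thm:chores}
For all monotone cost functions $v_1,\dots,v_n$ and all entitlements, there is an
allocation of all the chores in which every agent $i$ has
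$v_i(S_i)\le\PQ(v_i,b_i)$, or $v_i(S_i\setminus\{g\})\le\PQ(v_i,b_i)$ for some
$g\in S_i$.
\end{theorem}

A single chore and two equally entitled agents show that the removal of a chore
is needed.

Finally, the argument has a consequence in extremal set theory. Families
$\F_1,\dots,\F_n\subseteq2^{[m]}$ are \emph{cross-dependent} if there are no
pairwise disjoint sets $F_1\in\F_1,\dots,F_n\in\F_n$.

\begin{theorem}\label{thm:balls}
Let $w_1,\dots,w_n:\{0,\dots,m\}\to\mathbb R_{\ge0}$ be arbitrary. Among
cross-dependent families, the sum $\sum_{i}\sum_{S\in\F_i}w_i(|S|)$ is maximized
by families of the form $\F_i=\{S:|S|\ge k_i\}$, for some nonnegative integers
with $k_1+\dots+k_n=m+1$.
\end{theorem}

For constant weights the maximum was determined by Frankl and Kupavskii
\cite{FK}, extending a theorem of Kleitman \cite{Kle}.

\subsection{Why randomizing the size helps}

For two agents, Theorem~\ref{thm:main} is a union bound, because $Z$ and its
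complement have the same distribution. For three or more agents this reasoning is
unavailable. Since $\EE|Z|=m/2$, no random allocation gives every agent a bundle
distributed as $Z$.

Instead, we read the probability of rejecting $Z$ as a waiting time. Reveal the
goods in random order until the revealed set is acceptable to a given agent. The
expected number of goods revealed is exactly $m+1$ times the probability that she
rejects $Z$. An agent who accepts her proportional quantile share therefore
expects to use less than her fraction of $m+1$ positions. Unlike failure
probabilities at a fixed density, waiting times are costs that can be added.

It remains to serve the agents one after another from the same random order. One
might expect later agents to suffer, since each earlier agent stops just after
seeing goods she wants. They do not. At any stopping time, the next $k$ goods are
distributed like the last $k$ goods, and the last $k$ goods are a uniformly random
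$k$-set. This holds for all $k$ at once, so the whole waiting time of a later
agent is stochastically no longer than if she had gone first.

\subsection{Comparison to earlier work}

The feasibility results of \cite{BFHN,JMR} for general valuations pass to a single
layer of the Boolean lattice and apply a rainbow matching theorem or conjecture
there, with the number of agents fixed and the uniformity tending to infinity.
The recent advances on the Erd\H{o}s matching conjecture in \cite{CLZ,CSW} concern
the opposite regime, where the uniformity is fixed and the matching is large. Our
proof uses all layers together and needs no matching theorem.

Several ingredients are classical. The law of $Z$ is the measure behind the
Shapley value \cite{Sha} and Lubell's proof of Sperner's theorem \cite{Lub}. The
procedure is a discrete moving knife in the spirit of Dubins and Spanier
\cite{DS}. The exchange of the next goods with the last ones is the folklore
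argument from the card puzzle ``next card red'' (see \cite{Win}). Taking the
quantile level equal to an agent's budget appears, for two agents and uniformly
random outcomes, in the work of Meir, Kalai, and Tennenholtz \cite{MKT} on bidding
games.

Bidding games also give guarantees for many agents with unequal entitlements
\cite{BEF}, but their values are defined by backward induction in an exponentially
large game. Likewise, the undominated shares of \cite{BF} come with no efficient
algorithm. To our knowledge, $\PQ$ is the first undominated universally feasible
share that can be estimated, and met, with polynomially many queries.

\subsection{Organization}

Section~\ref{sec:examples} records basic properties of $\PQ$ and compares it with
other shares. Section~\ref{sec:reduction} reduces feasibility to the analysis of a
moving knife and carries out that analysis. Section~\ref{sec:proofs} proves the
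theorems stated above.

\section{Examples and comparison with other shares}\label{sec:examples}

An \emph{up-set} is a family $\F\subseteq2^{[m]}$ closed under taking supersets.
Let $d_k(\F)$ be the fraction of $k$-subsets of $[m]$ that are \emph{not} in $\F$,
and define
\begin{equation}\label{eq:lambda}
\lambda(\F):=\PP[Z\notin\F]=\frac1{m+1}\sum_{k=0}^m d_k(\F)
=\int_0^1\PP[X_p\notin\F]\,dp.
\end{equation}
The last equality holds because $\int_0^1\binom mkp^k(1-p)^{m-k}\,dp=1/(m+1)$. We
write $\{v\ge t\}$ for the up-set $\{S:v(S)\ge t\}$. By the definition of a
quantile, for every real $t$,
\begin{equation}\label{eq:threshold}
\PQ(v,b)\ge t\quad\Longleftrightarrow\quad\lambda(\{v\ge t\})<b.
\end{equation}

\subsection{Comparison with quantile shares}

Which bundles are acceptable under $\PQ$ depends only on the agent's ranking of
bundles. The share is invariant under renaming the goods and, by the integral in
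\eqref{eq:lambda}, under adding worthless goods. Like quantile shares, it is
self-maximizing.

\begin{proposition}
For all valuations $v,v'$ and all $b$,
\[
\min\{v(S):v'(S)\ge\PQ(v',b)\}\le\PQ(v,b),
\]
with equality when $v'=v$.
\end{proposition}

\begin{proof}
Let $t$ be the minimum. The family $\{v'\ge\PQ(v',b)\}$ is contained in
$\{v\ge t\}$, so $\lambda(\{v\ge t\})<b$. Now apply \eqref{eq:threshold}. The case
of equality is immediate.
\end{proof}

We will use the following standard inequality, a proof of which is included in
\cite[Section~2.1]{JMR}. For every up-set $\F$ and all $0<p_0\le p\le1$,
\begin{equation}\label{eq:downset}
\PP[X_p\notin\F]\le\PP[X_{p_0}\notin\F]^{p/p_0}.
\end{equation}

\begin{proposition}\label{prop:compare}
Let $c\in(0,1]$, $q\in(0,1)$, and $\beta=c\bigl(1+q/\log(1/q)\bigr)$. If
$\beta b\le1$, then
\[
\tau_q^{(c)}(v,b)\le\PQ(v,\beta b).
\]
\end{proposition}

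\begin{proof}
Let $t=\tau_q^{(c)}(v,b)$, $\F=\{v\ge t\}$, and $p_0=cb$. Then
$\PP[X_{p_0}\notin\F]<q$. By \eqref{eq:lambda} and \eqref{eq:downset},
\[
\lambda(\F)<p_0+\int_{p_0}^\infty q^{p/p_0}\,dp
=p_0\Bigl(1+\frac q{\log(1/q)}\Bigr)=\beta b.
\]
The claim follows from \eqref{eq:threshold}.
\end{proof}

For $q=e^{-c}$ we have $\beta=c+e^{-c}\le1+c^2/2$. So the share of \cite{JMR} with
$c=1/250$ never exceeds $\PQ$ at an entitlement larger by a factor $1+10^{-5}$.
In the other direction, $\PQ$ can be about $250$ times as large, as
Example~\ref{ex:identical} shows.

\begin{remark}
Let $b<1$ and $\F=\{v\ge\tau^{(1)}_{1/e}(v,b)\}$, and suppose that
$d(p):=\PP[X_p\notin\F]$ is positive and log-concave on $[0,1)$. Then $\PQ(v,b)$ is
at least the \emph{unthinned} $(1/e)$-quantile share. Indeed, write $d(b)=e^{-L}$
with $L>1$, and let $h=-d'(b)/d(b)$. Log-concavity gives
$d(p)\le e^{-L-h(p-b)}$, and $d(0)=1$ gives $h\ge L/b$. Hence
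\[
\lambda(\F)\le\int_0^\infty\min\{1,e^{-L-h(p-b)}\}\,dp=b+\frac{1-L}h<b.
\]
Here $1/e$ is the constant of Gr\"unbaum's inequality \cite{Gru}.
\end{remark}

\subsection{Comparison with the proportional and maximin shares}

\begin{example}\label{ex:identical}
If $v(S)=|S|$, then $\lambda(\{v\ge k\})=k/(m+1)$ for $0\le k\le m$. Hence
\[
\PQ(v,1/n)=\lfloor m/n\rfloor=\MMS.
\]
By the law of large numbers, $\tau^{(c)}_q(v,1/n)=(c+o(1))m/n$ as $m\to\infty$.
\end{example}

\begin{example}\label{ex:unit}
The family of bundles meeting a fixed set of $r$ goods has
\begin{equation}\label{eq:or}
\lambda=\int_0^1(1-p)^r\,dp=\frac1{r+1}.
\end{equation}
So for a unit-demand valuation, $\PQ(v,1/n)$ is the value of the $n$th best good
(zero if $m<n$), which is again $\MMS$. Taking $n-1$ equally valuable goods shows
that, for every $n$, the quantile level $1/n$ cannot be raised.
\end{example}

\begin{proposition}
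If $v$ is additive, then $\PQ(v,b)\ge b\,v([m])-\max_gv(\{g\})$.
\end{proposition}

\begin{proof}
Let $W=v([m])$, $w=\max_gv(\{g\})$, and $t=bW-w$. We may assume $t>0$, and also
$b<1$, since $\PQ(v,1)=W$. Order the goods uniformly at random, let $V_k$ be the
value of the first $k$, and let $T\le m$ be the least $k$ with $V_k\ge t$. Then
$\EE T=(m+1)\lambda$, where $\lambda=\lambda(\{v\ge t\})$.

The sequence $(W-V_k)/(m+1-k)$, for $0\le k\le m$, is a supermartingale. Indeed,
given the first $k<m$ goods, the expectation of the next term is
\[
(W-V_k)\frac{m-k-1}{(m-k)^2}\le\frac{W-V_k}{m+1-k}.
\]
Since $V_T<t+w=bW$, optional stopping and Jensen's inequality give
\[
\frac W{m+1}\ge\EE\,\frac{W-V_T}{m+1-T}
>\frac{(1-b)W}{(m+1)(1-\lambda)}.
\]
Thus $\lambda<b$, and \eqref{eq:threshold} applies.
\end{proof}

Recall from \cite{Fei} that $\RMMS$ for $n$ agents is the supremum of those $t$
with the following property: after deleting any $k<n$ disjoint bundles each worth
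less than $t$, the remaining goods can be split into $n-k$ bundles each worth at
least $t$. It is not distributional, and it is incomparable with $\PQ$.

\begin{example}
This valuation is taken from \cite{JMR}. There are $a$ red and $a$ blue goods, and
a bundle is worth $1$ if it contains both colors and $0$ otherwise. Deleting the
red goods shows that $\RMMS=0$ for all $n\ge2$. On the other hand,
\[
\lambda(\{v\ge1\})=\frac2{a+1}-\frac1{2a+1}<\frac3{2a},
\]
so $\PQ(v,1/n)=1$ as soon as $a\ge3n/2$. No feasible share is positive when $a<n$.
\end{example}

\begin{example}
Let $n\ge3$, and let $v$ be additive with $n-2$ goods of value $M$ and $2M$ goods
of value $1$. Then $\RMMS=M$. To see this, note that the total value is $nM$, that
deleted bundles contain no large good, and that one deletion leaves more than $M$
small goods. For fixed $s\in(0,1/2]$, as $M\to\infty$,
\[
\lambda(\{v\ge2sM\})\longrightarrow\int_0^s(1-p)^{n-2}\,dp
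=\frac{1-(1-s)^{n-1}}{n-1}.
\]
Hence $\PQ(v,1/n)/\RMMS\to2(1-n^{-1/(n-1)})$, which is less than $1$ and tends to
zero with $n$. In particular, $\PQ$ is not a constant-factor approximation to
$\MMS$ for additive valuations.
\end{example}

\section{Reduction}\label{sec:reduction}

By \eqref{eq:threshold}, the bundles acceptable to agent $i$ form an up-set $\F_i$
with $\lambda(\F_i)<b_i$. So it suffices to find disjoint members of up-sets
$\F_1,\dots,\F_n$ whenever $\sum_i\lambda(\F_i)<1$. We do this with the following
procedure.

\begin{definition}
Let $\F_1,\dots,\F_n$ be up-sets, possibly empty, and let $\pi$ be an ordering of
$[m]$. Write $\pi(r,s]=\{\pi(r+1),\dots,\pi(s)\}$. Set $\sigma_0=0$. For
$i=1,\dots,n$, let $\sigma_i$ be the least $s$ such that
\[
\sigma_{i-1}\le s\le m\qquad\text{and}\qquad\pi(\sigma_{i-1},s]\in\F_i,
\]
and let $\sigma_i=m+1$ if there is no such $s$. Put $L_i=\sigma_i-\sigma_{i-1}$. We
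say that \emph{the knife succeeds} on $\pi$ if $\sigma_n\le m$, and that it
\emph{fails} otherwise.
\end{definition}

When the knife succeeds, the segments $\pi(\sigma_{i-1},\sigma_i]\in\F_i$ are
pairwise disjoint. When it fails, $L_1+\dots+L_n=m+1$. The next proposition
locates the threshold between these two outcomes exactly.

\begin{proposition}\label{prop:knife}
Let $\F_1,\dots,\F_n$ be up-sets.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For a uniformly random ordering, the knife fails with probability at most
$\sum_i\lambda(\F_i)$.
\item If $\sum_i\lambda(\F_i)\ge1$, then the knife fails on some ordering.
\end{enumerate}
\end{proposition}

The key step is that no agent is harmed, in distribution, by those who precede
her.

\begin{lemma}\label{lem:exchange}
For a uniformly random ordering $\pi$, every $i\in[n]$, and every $0\le k\le m$,
\[
\PP[L_i>k]\le d_k(\F_i).
\]
If the knife succeeds on every ordering, then equality holds.
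\end{lemma}

\begin{proof}
Since $\F_i$ is an up-set and $\sigma_i\le m+1$, we have $L_i>k$ if and only if
\[
\sigma_{i-1}\le m-k\qquad\text{and}\qquad
\pi(\sigma_{i-1},\sigma_{i-1}+k]\notin\F_i.
\]
Fix $s\le m-k$. The event $\sigma_{i-1}=s$ is determined by
$\pi(1),\dots,\pi(s)$. Given these values, the remaining goods are in uniformly
random order, so $\pi(s,s+k]$ and $\pi(m-k,m]$ have the same conditional
distribution. Summing over $s$ gives
\begin{equation}\label{eq:exchange}
\PP[L_i>k]=\PP\bigl[\sigma_{i-1}\le m-k\ \text{ and }\ \pi(m-k,m]\notin\F_i\bigr].
\end{equation}
The set $\pi(m-k,m]$ is a uniformly random $k$-set, so the right side is at most
$d_k(\F_i)$.

Now suppose that the knife always succeeds. If $\sigma_{i-1}>m-k$, then agent
$i$'s segment is contained in $\pi(m-k,m]$, and so $\pi(m-k,m]\in\F_i$. The first
condition in \eqref{eq:exchange} therefore follows from the second, and equality
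holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:knife}]
Since $0\le L_i\le m+1$, Lemma~\ref{lem:exchange} and \eqref{eq:lambda} give
\begin{equation}\label{eq:mean}
\EE\sigma_n=\sum_{i=1}^n\sum_{k=0}^m\PP[L_i>k]\le(m+1)\sum_{i=1}^n\lambda(\F_i).
\end{equation}
The knife fails exactly when $\sigma_n=m+1$, so (i) is Markov's inequality. If the
knife succeeds on every ordering, then \eqref{eq:mean} is an equality and
$\EE\sigma_n\le m$. Hence $\sum_i\lambda(\F_i)<1$, which proves (ii).
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We begin with the results that follow from the knife.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\F_i=\{v_i\ge\PQ(v_i,b_i)\}$. By \eqref{eq:threshold},
$\sum_i\lambda(\F_i)<\sum_ib_i=1$. By Proposition~\ref{prop:knife}(i), the knife
succeeds on some ordering. Give each agent her segment, and give the leftover
goods to any agent.
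\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thinned}]
The first assertion follows from Proposition~\ref{prop:compare},
Theorem~\ref{thm:main}, and the fact that $\PQ(v,b)$ is nondecreasing in $b$. For
$q=e^{-L}$, the condition reads $Le^L\ge c/(1-c)$, and the two numerical cases are
checked directly. For $L=c+c^3$ and $c\le1/2$,
\[
\frac{1-c}{c}Le^L\ge(1+c^2)(1-c)\Bigl(1+c+\frac{c^2}2\Bigr)
\ge(1+c^2)\Bigl(1-\frac{3c^2}4\Bigr)\ge1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
For each $i$, draw $N_i=\lceil48\eps^{-2}b_i^{-1}\log(4n/\delta)\rceil$ independent
copies of $Z$. Let $t_i$ be the least value such that at least $(1-\eps/2)b_iN_i$
of them are worth at most $t_i$ to agent $i$. Set
\[
t_i^-=\PQ\bigl(v_i,(1-\eps)b_i\bigr),\qquad t_i^+=\PQ\bigl(v_i,(1-\eps/4)b_i\bigr).
\]
Then $\PP[v_i(Z)<t_i^-]<(1-\eps)b_i$ and $\PP[v_i(Z)\le t_i^+]\ge(1-\eps/4)b_i$.

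By Chernoff's bounds, a variable $\Bin(N,p)$ with $p\le b$ deviates from its mean
by at least $\eps bN/4$, in a given direction, with probability at most
$\exp(-\eps^2bN/48)$. Hence each of the events $t_i<t_i^-$ and $t_i>t_i^+$ has
probability at most $\delta/(4n)$. With probability at least $1-\delta/2$, then,
$t_i^-\le t_i\le t_i^+$ for all $i$.

In that case the up-sets $\F_i=\{v_i\ge t_i\}$ satisfy
$\sum_i\lambda(\F_i)<1-\eps/4$. Run the knife on
$\lceil4\eps^{-1}\log(2/\delta)\rceil$ independent random orderings. By
Proposition~\ref{prop:knife}(i), each run succeeds with probability more than
$\eps/4$, so all of them fail with probability at most $\delta/2$. A successful run
gives the required allocation. Each $\sigma_i$ is found by binary search, using
$O(\log(m+1))$ comparisons with a sampled bundle of value $t_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chores}]
Let $\F_i=\{S:v_i(S)>\PQ(v_i,b_i)\}$ be the up-set of bundles that are too costly
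for agent $i$. Then $\emptyset\notin\F_i$ and $\lambda(\F_i)\ge b_i$. By
Proposition~\ref{prop:knife}(ii), the knife fails on some ordering $\pi$. Let $j$
be least with $\sigma_j=m+1$.

Give each agent $i<j$ her segment. By the minimality of $\sigma_i$, this segment
leaves $\F_i$ when its last chore is removed. Give agent $j$ the remaining set
$\pi(\sigma_{j-1},m]$, which is not in $\F_j$, and give the other agents nothing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Families of the stated form are cross-dependent. Let $\F_1,\dots,\F_n$ be any
cross-dependent families. Adding supersets preserves cross-dependence and does not
decrease the sum, so we may assume that they are up-sets. The knife then fails on
every ordering, so $L_1+\dots+L_n=m+1$ always. Put
$\Omega_i(\ell)=\sum_{k<\ell}\binom mkw_i(k)$, the weight of the sets of size less
than $\ell$. By Lemma~\ref{lem:exchange},
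\[
\sum_{i=1}^n\sum_{S\notin\F_i}w_i(|S|)
=\sum_{i=1}^n\sum_{k=0}^m\binom mkw_i(k)\,d_k(\F_i)
\ge\EE\sum_{i=1}^n\Omega_i(L_i)
\ge\min_{k_1+\dots+k_n=m+1}\sum_{i=1}^n\Omega_i(k_i).
\]
The right side is the least weight omitted by families of the stated form.
\end{proof}

This identifies all symmetric benchmarks that could replace $Z$.

\begin{corollary}
Let $Y$ be a random bundle whose distribution is invariant under permutations of
$[m]$. The share given by the $b$-quantile of $v(Y)$ is feasible for all instances
on $[m]$ if and only if
\[
\sum_{i=1}^n\PP[|Y|<k_i]\ge1
\]
for all $n$ and all positive integers $k_1,\dots,k_n$ with sum $m+1$. For $Y=Z$,
every one of these inequalities is an equality.
\end{corollary}

\begin{proof}
Suppose that the inequalities hold. Theorem~\ref{thm:balls}, with
$w_i(k)=\PP[|Y|=k]/\binom mk$, shows that cross-dependent families satisfy
$\sum_i\PP[Y\notin\F_i]\ge1$. The families of acceptable bundles have
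$\PP[Y\notin\F_i]<b_i$, so they are not cross-dependent.

Conversely, if one inequality fails, choose entitlements $b_i>\PP[|Y|<k_i]$ and
let $v_i(S)=\ind\{|S|\ge k_i\}$. Every agent then has share $1$, and satisfying
all of them would take $m+1$ goods.
\end{proof}

We turn to optimality. The first result rests on the symmetry of $Z$ under
complementation.

\begin{proof}[Proof of Theorem~\ref{thm:undominated}]
Let $t=\tau(v,b)>\PQ(v,b')$ and $\F=\{v\ge t\}$. Then $\lambda(\F)\ge b'$ by
\eqref{eq:threshold}. Since $\tau$ is feasible for two agents, $[m]\in\F$. Hence
\[
u(S):=\ind\{[m]\setminus S\notin\F\}
\]
is a valuation. As $[m]\setminus Z$ has the same distribution as $Z$,
\[
\lambda(\{u\ge1\})=\PP[Z\in\F]=1-\lambda(\F)<1-b,
\]
and so $\PQ(u,1-b)=1$. Consider two agents with valuations $v,u$ and entitlements
$b,1-b$. In an allocation that meets $\tau$, the first agent receives a member of
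$\F$, so the second receives value $0$. Therefore $\tau(u,1-b)=0$.

If $\tau\ge\PQ$ everywhere, it follows that
$\PQ(v,b)\le\tau(v,b)\le\PQ(v,b')$ whenever $b<b'$. So $\tau(v,b)=\PQ(v,b)$ at
every $b<1$ where the step function $\PQ(v,\cdot)$ does not jump.
\end{proof}

For the last theorem we rearrange a valuation so as to make it hard to divide. The
\emph{lexicographic order} on $k$-sets puts $A$ before $B$ if the least element of
$A\triangle B$ lies in $A$. The \emph{upper shadow} of a family of $k$-sets
consists of the $(k+1)$-sets containing one of its members.

\begin{theorem}[Kruskal \cite{Kru}, Katona \cite{Kat}]\label{thm:KK}
Let $\mathcal A\subseteq\binom{[m]}k$, and let $\mathcal L$ consist of the first
$|\mathcal A|$ sets of $\binom{[m]}k$ in lexicographic order. Then the upper shadow
of $\mathcal L$ is a lexicographic initial segment of $\binom{[m]}{k+1}$, and it is
no larger than the upper shadow of $\mathcal A$.
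\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dominant}]
Let $t=\tau(v,1/n)$; we may assume $t>0$. Define $v^*$ by rearranging the values
of $v$ on each layer $\binom{[m]}k$ so that they are nonincreasing in lexicographic
order. For every $s$, each layer of $\{v^*\ge s\}$ is the lexicographic initial
segment with as many sets as that layer of $\{v\ge s\}$. By Theorem~\ref{thm:KK},
$\{v^*\ge s\}$ is an up-set, so $v^*$ is a valuation.

Since $\tau$ is distributional, $\tau(v^*,1/n)=t$. By feasibility, there is a
partition $A_1,\dots,A_n$ of $[m]$ into members of $\F:=\{v^*\ge t\}$. These sets
are nonempty, and we number them so that $\min A_i\ge i$. Every set of size $|A_i|$
that meets $[i-1]$ precedes $A_i$ lexicographically, and so lies in $\F$. Since
$\F$ is an up-set, the same is true of every larger set meeting $[i-1]$. Thus
\begin{equation}\label{eq:lex}
d_k(\F)\le g_k(i-1)\quad\text{whenever }|A_i|\le k,
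\qquad\text{where }g_k(r):=\binom{m-r}k\Big/\binom mk.
\end{equation}
The sequence $g_k(0),\dots,g_k(n-1)$ starts at $1$. It is nonincreasing and
convex, because $g_k(r)-g_k(r+1)=\binom{m-r-1}{k-1}/\binom mk$ is nonnegative and
nonincreasing in $r$.

Let $u_k$ be the number of indices $i$ with $|A_i|>k$. If $u_k\le n-1$, then some
$i\ge n-u_k$ has $|A_i|\le k$. By \eqref{eq:lex} and convexity,
\[
d_k(\F)\le g_k(n-1-u_k)\le g_k(n-1)+\frac{u_k}{n-1}.
\]
The resulting bound on $d_k(\F)$ is trivially true when $u_k=n$. Now
$\sum_ku_k=\sum_i|A_i|=m$, and $\sum_kg_k(n-1)=(m+1)/n$ by \eqref{eq:lambda} and
\eqref{eq:or}. Therefore
\[
\lambda(\{v\ge t\})=\lambda(\F)\le\frac1n+\frac m{(m+1)(n-1)}<\frac2{n-1},
\]
and \eqref{eq:threshold} completes the proof.
\end{proof}

\end{document}
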